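# Discrete Signaling and the Failure of Reciprocity for the Gaussian Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reciprocal of a $K$-user Gaussian interference channel (G-IC) is obtained by exchanging every transmitter with its receiver. Linear schemes achieve the same degrees of freedom (DoF) in both directions, and for two users the capacity regions agree to within a constant gap. We show that this reciprocity fails in general, even with perfect channel knowledge. First, for every $\epsilon>0$ there is a single-antenna G-IC whose symmetric DoF is at least $1/2-\epsilon$, while that of its reciprocal is at most $\epsilon$. Second, with all gains in $\{0,1\}$, the DoF regions can differ for 16 users, and the sum DoF can differ for a larger number of users. The forward schemes use multi-layer discrete inputs and treat interference as noise. The converses hold for arbitrary codes. The second construction also shows that reversing a wired multiple-unicast network can change its symmetric capacity by a factor polynomial in the number of users, and that irreversible guessing games exist.

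## I. Introduction

A wireless link has the same gain in both directions. It is natural to ask whether a network of interfering links also supports the same rates in both directions. We study this question for the real $K$-user Gaussian interference channel (G-IC)

$$
\mathsf Y_i=\sum_{j=1}^K h_{ij}\mathsf X_j+\mathsf Z_i,\qquad i\in[1:K]. \tag{1}
$$

The matrix $\boldsymbol H=(h_{ij})$ is fixed and known to all terminals, and the noise is white Gaussian with unit variance. Transmitter $i$ has an independent uniform message for receiver $i$, and each codeword of length $n$ has energy at most $nP$.

Let $\mathcal C(\boldsymbol H,P)$ be the capacity region. Let $C_\Sigma(\boldsymbol H,P)$ be the sum capacity, and let $C_{\rm sym}(\boldsymbol H,P)$ be the largest rate that all users can achieve together. Degrees of freedom (DoF) are rates divided by $\rho\triangleq\frac12\log P$ as $P\to\infty$.

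The *reciprocal* channel has matrix $\boldsymbol H^T$. The reciprocity problem asks whether $\mathcal C(\boldsymbol H,P)$ and $\mathcal C(\boldsymbol H^T,P)$ always agree to within a gap independent of $P$, or at least have the same DoF.

### A. Motivation

There is much evidence for reciprocity. It holds exactly for point-to-point multi-antenna channels [2], and between multiple-access and broadcast channels under a sum power constraint [3], [4]. It holds to within a constant gap for the two-user G-IC with any numbers of antennas [5], and between single-antenna many-to-one and one-to-many channels [6]. For almost every $\boldsymbol H$, both directions have $K/2$ sum DoF [7].

In an arbitrary network, a linear scheme can be reversed by exchanging precoders and receive filters [8], [9]. If optimal codes could be reversed too, every approximate capacity theorem would yield a second one for free. To our knowledge, the problem has remained open for $K\ge3$ when the codes are unrestricted.

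### B. Relevant Works

Our starting point is the method of Qiu, Huang and Yuan [1], which builds on [10]. They design signals in a noiseless layered model and turn the layers into superimposed pulse amplitude modulation (PAM). Guard bits prevent carries between layers. A minimum-distance bound then shows that treating interference as noise (TIN) achieves the noiseless rates up to a constant. Their type II schemes also place one block on two power levels, so that a receiver can use a clean copy to resolve an overlapped one. They consider two users and do not study reciprocity.

Digit-based alignment for $K$ users is due to Cadambe, Jafar and Shamai [11], and the forward scheme of Section II is of their type. Sumset methods were used for G-IC converses in [12], [13].

For wired networks, Dougherty and Zeger [14] and Riis [15] found solvable networks whose reversals are not solvable. These results concern exact solvability over finite alphabets, which does not by itself separate capacities. Baber *et al.* [16] asked the capacity version in terms of guessing games: can reversing all arcs of a digraph change its asymptotic guessing number?

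Kaced [17] showed that the polymatroid dual of the inequality of Makarychev *et al.* [18] fails for entropy, and Csirmaz [19] applied this to secret sharing. Section III relies on Kaced's discovery. It also borrows the idea of encoding entropies in network rates from [20], and the comparison between interference channels and index coding from [21].

### C. Contributions

We answer the reciprocity problem in the negative. Two ingredients of [1] each lead to a counterexample.

- **Guard intervals.** The guard space that a receiver needs depends on how many signals it hears, and transposition changes this number. On a tree, we obtain symmetric DoF arbitrarily close to $1/2$ in one direction and to $0$ in the other (Theorem 1). This is the largest possible difference, since a single nonzero cross link limits the symmetric DoF to $1/2$ [22].

- **Dependent layers.** We replace the repeated blocks of a type II scheme by layers with a nonlinear dependence. This separates the DoF regions for 16 users and the sum DoF for 1172 users (Theorem 2). The proof has three steps.
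  - Step 1) We make the forward TIN rates record conditional entropies of one user's layers.
  - Step 2) We show that every code for the reciprocal channel obeys the dual of the inequality of [18].
  - Step 3) We turn that dual inequality into a rate bound which the forward scheme exceeds.

- **Wired networks.** The second construction gives index coding problems whose symmetric capacity changes by a polynomial factor under reversal (Theorem 3). This answers the question of [16].

### D. Paper Organization

Section II treats the tree channel, Section III the unit-gain channels, and Section IV index coding. Section V concludes. Supporting proofs are in the appendices.

### E. Notations

Logarithms are to base 2, and $[a:b]=\{a,\dots,b\}$. Constants in $O(\cdot)$ may depend on the channel but not on $P$. We abbreviate a set such as $\{1,2,5\}$ by $125$. For a set function $g$, we write

$$
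g(A|B)=g(A\cup B)-g(B),\qquad g(A;B|C)=g(A|C)-g(A|B\cup C).
$$

A *polymatroid* is a nondecreasing submodular set function with $g(\emptyset)=0$. In particular, $g(A|B)$ does not increase when $B$ grows. The noiseless output at receiver $i$ is $\mathsf S_i=\sum_jh_{ij}\mathsf X_j$.

## II. The Tree Interference Channel

### A. Channel Model

Fix integers $t\ge2$ and $r\ge1$, and put

$$
Q=t^r,\qquad q=tQ,\qquad N=q^2t+1 .
$$

The users are the nodes of a complete rooted $N$-ary tree with $t$ levels. A node is not counted among its own ancestors or descendants. The forward channel $\boldsymbol H$ is

$$
\mathsf Y_v=q\mathsf X_v+\sum_{u\text{ ancestor of }v}\mathsf X_u+\mathsf Z_v . \tag{2}
$$

Its reciprocal $\boldsymbol H^T$ is

$$
\mathsf Y_v=q\mathsf X_v+\sum_{u\text{ descendant of }v}\mathsf X_u+\mathsf Z_v . \tag{3}
$$

### B. Main Result

**Theorem 1.** For the channel (2),

$$
C_{\rm sym}(\boldsymbol H,P)\ge\frac{r}{2r+1}\,\rho-O(1),\qquad
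C_{\rm sym}(\boldsymbol H^T,P)\le\frac2t\,\rho+O(1).
$$

The lower bound is achieved by discrete inputs and TIN. The number of users $K$ satisfies

$$
\frac2t\le(4r+8)\frac{\log\log K}{\log K}.
$$

Large $r$ and $t$ give symmetric DoF at least $1/2-\epsilon$ forward and at most $\epsilon$ backward. With $r=1$, the ratio of the two is at least $\log K/(36\log\log K)$.

### C. Proposed Scheme

Let $m=\lfloor\rho/\log(qQ)\rfloor$. Every user employs the $m$-layer PAM input

$$
\mathsf X_v=\sum_{l=0}^{m-1}(qQ)^l\,\mathsf F_{v,l}, \tag{4}
$$

where the $\mathsf F_{v,l}$ are independent and uniform on $[0:Q-1]$. Then $0\le\mathsf X_v<(qQ)^m\le\sqrt P$.

**Example 1.** Take $t=10$ and $r=1$, so that $q=100$. Each layer consists of one decimal data digit and two guard digits. In (2), the desired digit arrives in the hundreds place. The interfering digits sum to at most 81 and stay below it, so every user gets $1/3$ DoF. In (3), a non-leaf receiver hears more than $10^5$ interferers, and their sum overflows the guard digits. Theorem 1 shows that no other code repairs this: the symmetric DoF is at most $1/5$. ∎

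### D. Proof of Theorem 1

*1) Bounding the Forward Rate.* The coefficient of $(qQ)^l$ in $\mathsf S_v$ is

$$
q\mathsf F_{v,l}+\sum_{u\text{ ancestor of }v}\mathsf F_{u,l}.
$$

The second term is at most $(t-1)(Q-1)<q$, so the coefficient is less than $qQ$. It is therefore the $l$th base-$qQ$ digit of $\mathsf S_v$, and its quotient on division by $q$ is $\mathsf F_{v,l}$. Hence $I(\mathsf X_v;\mathsf S_v)=m\log Q$. By Lemma 1 in Appendix A, TIN achieves this rate up to a constant. Since $\log Q/\log(qQ)=r/(2r+1)$, the lower bound follows.

*2) Hiding One Signal in the Interference.* Fix any length-$n$ code for (3). For the rest of the proof, $\mathsf X_v,\mathsf Y_v\in\mathbb R^n$ denote whole codewords and outputs. For a finitely valued random vector $\mathsf A$, define

$$
e(\mathsf A)=h(\mathsf A+\mathsf Z)-h(\mathsf Z),
$$

where $\mathsf Z\sim\mathcal N(0,\boldsymbol I_n)$ is independent of $\mathsf A$. Put $L=\frac12\log(1+q^2K^2P)$.

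**Proposition 1.** Let $\mathsf V_1,\dots,\mathsf V_N$ be sums of codewords over pairwise disjoint sets of users. There is an index $c$ such that $\mathsf D=\sum_{c'\ne c}\mathsf V_{c'}$ satisfies

$$
e(q\mathsf V_c+\mathsf D)-e(\mathsf D)\le nL/t .
$$

*Proof:* See Appendix B. ∎

*3) Bounding the Rates Along a Path.* Give the leaves height 1. We claim that each node $v$ of height $s$ has a downward path $\Pi_v$, from $v$ to a leaf, such that

$$
\sum_{u\in\Pi_v}I(\mathsf X_u;\mathsf Y_u)\le e\Big(q\sum_{u\in\Pi_v}\mathsf X_u\Big)+(s-1)\frac{nL}{t}. \tag{5}
$$

A leaf hears no interference, so (5) holds with equality when $s=1$.

For $s>1$, let $\mathsf V_1,\dots,\mathsf V_N$ be the codeword sums along the paths already chosen for the children of $v$. These paths are disjoint. Choose $c$ and $\mathsf D$ by Proposition 1. The interference at $v$ is $\mathsf D$ plus terms independent of $(\mathsf X_v,\mathsf D)$. Lemma 2 gives

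$$
\begin{aligned}
I(\mathsf X_v;\mathsf Y_v)
&\le e(q\mathsf X_v+\mathsf D)-e(\mathsf D)\\
&\le\big[e(q\mathsf X_v+q\mathsf V_c+\mathsf D)-e(q\mathsf V_c+\mathsf D)\big]+\big[e(q\mathsf V_c+\mathsf D)-e(\mathsf D)\big]\\
&\le e(q\mathsf X_v+q\mathsf V_c)-e(q\mathsf V_c)+nL/t .
\end{aligned}
$$

Adding (5) for the child $c$ proves the claim with $\Pi_v=\{v\}\cup\Pi_c$.

At the root, the path has $t$ users, and the right side of (5) is at most $2nL$ by Lemma 2(c). Fano's inequality yields $t\,C_{\rm sym}(\boldsymbol H^T,P)\le2L=2\rho+O(1)$.

*4) Counting the Users.* We have $2^t\le N^{t-1}\le K\le N^t$ and $N\le t^{2r+4}$. Thus

$$
\log K\le(2r+4)\,t\log t\le(2r+4)\,t\log\log K .
$$

This proves Theorem 1. ∎

**Remark 1.** Almost all users of the tree are leaves. In either direction, serving only the leaves gives nearly $K$ sum DoF. We therefore use a different mechanism to separate the sum DoF.

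## III. The Unit-Gain Gaussian Interference Channel

A *unit-gain* channel has $h_{ii}=1$ and all cross gains in $\{0,1\}$.

### A. Main Result

Define

$$
\gamma\triangleq\frac18\log\frac{7^7}{2^{10}3^6}=\frac18\log\frac{823543}{746496}>0.0177 .
$$

**Theorem 2.**

i) There are a 16-user unit-gain channel $\boldsymbol H_{16}$ and positive weights $\alpha_x$ such that

$$
\begin{aligned}
\max_{\mathcal C(\boldsymbol H_{16},P)}\sum_x\alpha_xR_x&\ge(22+\gamma/5)\rho-O(1),\\
\max_{\mathcal C(\boldsymbol H_{16}^T,P)}\sum_x\alpha_xR_x&\le22\rho+O(1).
\end{aligned}
$$

ii) There is a 1172-user unit-gain channel $\boldsymbol H_{1172}$ such that

$$
\begin{aligned}
C_\Sigma(\boldsymbol H_{1172},P)&\ge(82+\gamma/23)\rho-o(\rho),\\
C_\Sigma(\boldsymbol H_{1172}^T,P)&=82\rho+O(1).
\end{aligned}
$$

Both forward bounds are achieved by discrete inputs and TIN.

Adding isolated users shows that reciprocity fails for every $K\ge16$. Taking disjoint copies of $\boldsymbol H_{1172}$ shows that the difference in sum DoF can grow linearly in $K$.

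### B. Channel Model

For a polymatroid $\psi$ on $[1:5]$, define

$$
\begin{aligned}
\Delta(\psi)={}&\psi(1;2|45)+\psi(1;2|35)+\psi(3;4|125)-\psi(1;2|345)\\
&+\psi(1;2|34)+\psi(1;5|34)+\psi(2;5|34).
\end{aligned}\tag{6}
$$

Expanding the terms gives

$$
\begin{aligned}
\Delta(\psi)={}&\psi(145)+\psi(135)+3\psi(345)+\psi(245)+\psi(235)+2\psi(134)+2\psi(234)\\
&-\psi(45)-\psi(35)-3\psi(34)-\psi(125)-2\psi(1345)-2\psi(2345)-\psi(1234).
\end{aligned}
$$

With the sets and coefficients of Table I, this becomes

$$
\Delta(\psi)=\sum_{k=1}^{10}c_k\,\psi(T_k|B_k)-\psi(125)-5\psi(12345). \tag{7}
$$

**Table I.** Parameters of the construction.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| $T_k$ | 1 | 1 | 5 | 245 | 235 | 134 | 234 | 2 | 1 | 5 |
| $B_k$ | 45 | 35 | 34 | ∅ | ∅ | ∅ | ∅ | 1345 | 2345 | 1234 |
| $c_k$ | 1 | 1 | 3 | 1 | 1 | 2 | 2 | 2 | 2 | 1 |

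Unless a range is shown, sums over $k$ run from 1 to 10. Note that $\sum_kc_k=16$ and $\sum_k|T_k|=18$.

We define a base channel for each $m\in\{5,15\}$, where $m$ will be the number of layers. For $k\ge1$, put

$$
O_k=B_k\quad(m=5),\qquad O_k=B_k\cup\{5+k\}\quad(m=15).
$$

Put $T_0=125$ and $O_0=\emptyset$. For $k\in[0:10]$, let $C_k=[1:m]\setminus(T_k\cup O_k)$.

The users are $m$ *anchors* $a_1,\dots,a_m$, one *hub* $b_0$, and ten *probes* $b_1,\dots,b_{10}$. Table II lists the interferers at each receiver. Its last column is obtained from the middle one by transposition.

**Table II.** Cross links of the base channel.

| Receiver | Forward interferers | Reciprocal interferers |
|---|---|---|
| $a_j$ | all other anchors, and $b_k$ with $j\in O_k$ | all other anchors, and $b_k$ ($k\ge0$) with $j\in C_k$ |
| $b_k$, $k\ge1$ | $b_0$, and $a_j$ with $j\in C_k$ | $a_j$ with $j\in O_k$ |
| $b_0$ | $a_j$ with $j\in C_0$ | $b_1,\dots,b_{10}$ |

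The channel $\boldsymbol H_{16}$ is the base channel with $m=5$. Its weights are

$$
\alpha_{b_0}=6,\qquad\alpha_{b_k}=c_k,\qquad\alpha_{a_j}=22-\sum_{k:\,j\in T_k}c_k .
$$

The five anchor weights are $16,16,17,17,16$.

For $\boldsymbol H_{1172}$, start from $m=15$. Take six copies of the cluster $\{b_0,\dots,b_{10}\}$ and $\mu_j$ copies of $a_j$, where

$$
\mu_j=82-6\,|\{k\ge1:j\in T_k\}|\quad(j\le5),\qquad\mu_{5+k}=82-c_k .
$$

Copies of the same user do not interfere with each other. Copies of different users inherit the links of Table II, except that a hub is linked to a probe only within its own cluster. Since $(\mu_1,\dots,\mu_5)=(58,58,64,64,58)$, there are $66+302+804=1172$ users.

### C. Proposed Schemes

The hub uses the following distribution, modeled on Kaced's counterexample [17]. Let $\xi_1,\xi_2,\xi_5$ be independent bits, with $\xi_1,\xi_2$ uniform and $\Pr\{\xi_5=1\}=1/4$. Put

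$$
\xi_3=\xi_5\,\xi_1(1-\xi_2),\qquad\xi_4=\xi_5\,(1-\xi_1)\xi_2 .
$$

Write $f(S)=H(\xi_S)$ and $f_k=f(T_k|B_k)$.

**Proposition 2.** We have $\sum_kc_kf_k-6f(125)=\Delta(f)=-\gamma$.

*Proof:* See Appendix C. ∎

Take $\ell$ independent copies of $(\xi_1,\dots,\xi_5)$. For $j\le5$, let $\mathsf F_j$ be the integer whose $\ell_j=\ell$ binary digits are the copies of $\xi_j$.

When $m=15$, the hub has ten further layers. By the Slepian–Wolf theorem [23] and Fano's inequality, there is a function $\mathsf F_{5+k}$ of $\mathsf F_{T_k}$, with $\ell_{5+k}=\ell f_k+o(\ell)$ bits, such that

$$
H(\mathsf F_{T_k}\mid\mathsf F_{B_k},\mathsf F_{5+k})=o(\ell). \tag{8}
$$

Layer $j$ consists of $\ell_j$ data bits and $\lceil\log K\rceil$ guard bits. User $x$ sends

$$
\mathsf X_x=\sum_{j=1}^m2^{\lambda_j}\mathsf V_{x,j},\qquad\lambda_j=\sum_{i<j}\big(\ell_i+\lceil\log K\rceil\big). \tag{9}
$$

The symbols $\mathsf V_{x,j}\in[0:2^{\ell_j}-1]$ are chosen as follows, independently for different users.

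- A hub sends $\mathsf F_j$ on every layer $j$.
- An anchor $a_j$ sends a uniform symbol on layer $j$ and zero elsewhere.
- A probe $b_k$ sends independent uniform symbols on the layers in $T_k$ and zero elsewhere.

We take the largest $\ell$ with $\lambda_{m+1}\le\rho$, which ensures $\mathsf X_x\le\sqrt P$.

### D. Proof of Theorem 2

*1) Bounding the Forward Rates.* The guard bits prevent carries, so $\mathsf S_x$ determines the sum received on each layer.

An anchor $a_j$ receives layer $j$ without interference. A hub receives the layers in $T_0$ without interference. A probe $b_k$ observes $\mathsf V_{b_k,T_k}+\mathsf F_{T_k}$ and $\mathsf F_{O_k}$, which leaves at most $H(\mathsf F_{T_k}|\mathsf F_{O_k})$ bits of uncertainty about its own input. By Lemma 1, TIN achieves the following rates up to a constant:

$$
R_{a_j}=\ell_j,\qquad R_{b_0}=\ell f(125),\qquad R_{b_k}=\ell|T_k|-H(\mathsf F_{T_k}|\mathsf F_{O_k}). \tag{10}
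$$

For $\boldsymbol H_{16}$ we have $\ell=\rho/5-O(1)$. Thus (10) gives the DoF tuple

$$
d_{a_j}=\frac15,\qquad d_{b_0}=\frac{f(125)}5,\qquad d_{b_k}=\frac{|T_k|-f_k}5 . \tag{11}
$$

The anchor weights sum to $110-\sum_kc_k|T_k|$. Proposition 2 therefore gives

$$
\sum_x\alpha_xd_x=\frac15\Big(110+6f(125)-\sum_kc_kf_k\Big)=22+\frac\gamma5 . \tag{12}
$$

For $\boldsymbol H_{1172}$, put $w=5+\sum_kf_k\le23$, so that $\ell=\rho/w+o(\rho)$. By (8) and (10), the sum rate divided by $\ell$ tends to

$$
\Big(410-6\sum_k|T_k|\Big)+\sum_k(82-c_k)f_k+6\sum_k|T_k|+6f(125)=82w+\gamma .
$$

This proves both forward bounds.

*2) An Inequality Satisfied by Every Code.*

**Definition 1.** A polymatroid $g$ is *admissible* if, for all pairwise disjoint sets $W,S_1,\dots,S_5$, the function $\psi(T)=g\big(\bigcup_{j\in T}S_j\,\big|\,W\big)$ satisfies $\Delta(\psi)\ge0$.

Admissibility is preserved by positive scaling, restriction to a subset, merging elements into blocks, and conditioning on a fixed set.

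**Proposition 3.** Let the $\mathsf M_x$ be independent and finitely valued, and let $\mathsf Y$ be any random vector. Then $g(S)=I(\mathsf M_S;\mathsf Y|\mathsf M_{S^c})$ is admissible.

*Proof:* See Appendix D. ∎

Consider any sequence of reliable codes for a reciprocal channel. Let $J_x$ be the set of interferers at receiver $x$. Apply Proposition 3 to the messages and to the auxiliary output $\mathsf Y=\sum_x\mathsf X_x^n+\mathsf Z^n$, and divide $g$ by $n$. The chain rule gives

$$
g(x|J_x)=\tfrac1nI\big(\mathsf M_x;\mathsf Y\,\big|\,\mathsf M_{(J_x\cup\{x\})^c}\big).
$$

After the known codewords are subtracted, $\mathsf Y$ has the same joint law with $\mathsf M_x$ as the output at receiver $x$. We apply Fano's inequality and reduce each rate by its vanishing Fano term. Together with the Gaussian entropy bound, this gives

$$
R_x\le g(x|J_x)\ \text{ for all }x,\qquad g(S)\le L\ \text{ for all }S, \tag{13}
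$$

where now $L=\frac12\log(1+K^2P)$. The next two steps use only admissibility and (13).

*3) Bounding the Conditional Terms by Rates.* Consider a base channel. Write $a_S=\{a_j:j\in S\}$ and $W=\{b_1,\dots,b_{10}\}$, and define

$$
R(S)=\sum_{j\in S}R_{a_j},\qquad\sigma=L-R([1:m]),\qquad\psi(S)=g(a_S|W).
$$

By (13) and submodularity, adding $a_j$ to any subset of $J_{a_j}$ raises $g$ by at least $R_{a_j}$. Adding anchors one at a time and using the last column of Table II, we obtain

$$
g(a_S)\ge R(S),\qquad g(a_j)\le\sigma+R_{a_j},\qquad g(a_{T_k\cup O_k}\cup\{b_k\})\le L-R(C_k). \tag{14}
$$

The first and third bounds imply, for $k\in[0:10]$,

$$
g(a_{T_k}\cup\{b_k\}\mid a_{O_k})\le\sigma+R(T_k). \tag{15}
$$

For a probe we have $b_k\in W$ and $g(b_k|a_{O_k})\ge R_{b_k}$. Hence

$$
\psi(T_k|O_k)\le g(a_{T_k}\mid a_{O_k}\cup\{b_k\})\le\sigma+R(T_k)-R_{b_k}. \tag{16}
$$

For the hub, (14) and (15) give $g(b_0|a_{T_0})\le\sigma$. Hence

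$$
R_{b_0}\le g(b_0|W)\le g(a_{T_0}|W)+g(b_0|a_{T_0})\le\psi(125)+\sigma .
$$

By admissibility, the restriction of $\psi$ to $[1:5]$ has $\Delta(\psi)\ge0$. Since $\psi(12345)\ge\psi(125)$, the identity (7) yields

$$
6R_{b_0}\le6\sigma+\sum_kc_k\,\psi(T_k|B_k). \tag{17}
$$

*4) Bounding the Reciprocal Rates.* For $m=5$ we have $O_k=B_k$. Substituting (16) into (17) gives

$$
6R_{b_0}+\sum_kc_kR_{b_k}\le22\sigma+\sum_kc_kR(T_k).
$$

By the definitions of $\sigma$ and $\alpha$, this is

$$
\sum_x\alpha_xR_x\le22L . \tag{18}
$$

Part i) follows.

For $m=15$, submodularity and (14) give

$$
\psi(T_k|B_k)\le\psi(T_k|O_k)+\psi(\{5+k\})\le\psi(T_k|O_k)+\sigma+R_{a_{5+k}} .
$$

Insert this into (17). Since $\psi(T_k|O_k)\ge0$, we may raise its coefficient from $c_k$ to 6 and then apply (16). The total coefficient of $\sigma$ is $6+16+60=82$, so

$$
6\sum_{k=0}^{10}R_{b_k}\le82\sigma+6\sum_kR(T_k)+\sum_kc_kR_{a_{5+k}} .
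$$

Equivalently,

$$
6\sum_{k=0}^{10}R_{b_k}+\sum_{j=1}^{15}\mu_jR_{a_j}\le82L . \tag{19}
$$

Now take a code for $\boldsymbol H_{1172}^T$. Select the cluster with the largest sum rate and, for each $j$, the copy of $a_j$ with the largest rate. These users form a reciprocal base channel. The restriction of $g$ to them still satisfies (13), because removing interferers cannot decrease $g(x|J_x)$. The left side of (19) is then at least the sum rate of all 1172 users. Thus $C_\Sigma(\boldsymbol H_{1172}^T,P)\le82\rho+O(1)$.

Finally, the 58 copies of $a_1$ and the 24 probes with $1\in T_k$ have no cross links among them. Serving only these 82 users attains the bound. This proves Theorem 2. ∎

**Remark 2.** Unbounded gaps do not require exact zeros. Change every gain by at most $P^{-1/2}$, and let $\mathsf Y_i'$ be the new output, with independent noise. For any code,

$$
I(\mathsf M_i;\mathsf Y_i^n)-I(\mathsf M_i;\mathsf Y_i'^{\,n})\le h(\mathsf Y_i^n-\mathsf Y_i'^{\,n})-h(\mathsf Z_i^n)\le\tfrac n2\log(2+K^2),
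$$

and the same holds with the two outputs exchanged. Coding over blocks shows that the capacity region moves by at most $\frac12\log(2+K^2)$ per user. Hence any prescribed gap is exceeded, at a suitable power, on an open set of fully connected 16-user channels.

**Remark 3.** Theorems 1 and 2 also hold for the complex G-IC with $\rho=\log P$. A real matrix acts separately on the real and imaginary parts, so one complex channel use amounts to two real ones.

## IV. The Index Coding Network

A unit-gain matrix $\boldsymbol H$ also defines an index coding problem. One server knows all messages and broadcasts over a noiseless link. Receiver $i$ wants message $i$ and knows message $j$ exactly when $h_{ij}=0$. Let $\beta(\boldsymbol H)$ be the infimum of the number of broadcast bits per message bit, for messages of equal length.

We use three known facts.

- The value of $\beta$ is the same under zero error and vanishing error [24].
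- The value of $\beta$ is submultiplicative under lexicographic products [25].
- The asymptotic guessing number of the side-information digraph equals $K-\beta$; see [26].

### A. Main Result

**Theorem 3.** There are a constant $\eta>0$ and unit-gain matrices $\boldsymbol G$ of arbitrarily large order $K$ such that

$$
\beta(\boldsymbol G^T)\ge K^\eta\,\beta(\boldsymbol G).
$$

Transposition reverses the side-information digraph, so irreversible guessing games exist.

An index coding problem is also a wired multiple-unicast network with one bottleneck edge and symmetric capacity $1/\beta$. Reversing its edges and sessions gives the network of $\boldsymbol G^T$. Reversal can therefore change the symmetric capacity by a factor of at least $K^\eta$.

### B. Proof of Theorem 3

*1) Separating the Regions.* Use the inputs (9) for $\boldsymbol H_{16}$. The server broadcasts $\sum_x\mathsf X_x$, using $5\ell+20$ bits per symbol. Each receiver subtracts the codewords it knows and obtains $\mathsf S_x$. Random coding achieves (10), so the tuple $d$ in (11) lies in the index coding capacity region.

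For any index code, apply Proposition 3 with $\mathsf Y$ equal to the broadcast. This gives an admissible $g$ satisfying (13), with $L$ equal to the broadcast rate.

*2) Equalizing the Rates.* By (12), there are integers $p\ge1$ and $p_x\ge0$ such that $p_x/p\le d_x$ and

$$
\theta\triangleq\frac1{22p}\sum_x\alpha_xp_x>1 .
$$

Form $\boldsymbol G_1$ by replacing user $x$ with a block of $p_x$ mutually interfering users that inherit its links. Splitting message $x$ into $p_x$ parts shows that $\beta(\boldsymbol G_1)\le p$.

Let $g$ be admissible on the user set $U$ of $\boldsymbol G_1^T$, and put $R=\min_yg(y|J_y)$. By the chain rule and submodularity, the value of block $x$ conditioned on its interfering blocks is at least $p_xR$. Applying (18) to the blocks, with $L=g(U)$, gives

$$
\min_yg(y|J_y)\le\frac{g(U)}{\theta p}. \tag{20}
$$

*3) Amplifying the Gap.* We follow the product method of [25]. Let $\boldsymbol G_s$ be the $s$th lexicographic power of $\boldsymbol G_1$. Its users are the words in $U^s$, and interference between two words is decided at the first position where they differ. This operation commutes with transposition, and $\beta(\boldsymbol G_s)\le p^s$.

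Let $g$ be admissible on the users of $\boldsymbol G_s^T$, and merge the words by their first letter. By (20), some block has value at most $g(U^s)/(\theta p)$ when conditioned on its interfering blocks. The conditioned function is admissible on that block, so the argument can be repeated inside it.

After $s$ steps we reach a user $y$ with $g(y|J_y)\le g(U^s)/(\theta p)^s$. By (13), $\beta(\boldsymbol G_s^T)\ge(\theta p)^s$. Since $K=|U|^s$, the theorem holds with $\eta=\log\theta/\log|U|$. ∎

## V. Concluding Remarks

A G-IC and its reciprocal can have different symmetric DoF and different sum DoF. Consequently, no inner or outer bound that is invariant under transposition can be tight to within $o(\log P)$ for all G-ICs. Multi-layer discrete inputs with TIN are enough to exhibit the difference.

The gains in our examples are special, as they must be for a DoF separation in view of the results for almost all gains [7]. We have not determined whether reciprocity can fail for $3\le K\le15$. The sum-DoF margin in Theorem 2 is small, and we do not know whether the ratio of the two sum DoF can be unbounded.

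## Appendix A: Useful Lemmas

The first lemma is a bound of Ozarow–Wyner type [27], as used in [1], [10]. It does not require uniform inputs.

**Lemma 1.** Let $\boldsymbol H$ be an integer matrix. Let the inputs be independent and integer valued, with $|\mathsf X_j|\le\sqrt P$. With i.i.d. codebooks and TIN, all users simultaneously achieve

$$
I(\mathsf X_i;\mathsf Y_i)\ge I(\mathsf X_i;\mathsf S_i)-\tfrac12\log\big(2\pi e\cdot\tfrac{13}{12}\big).
$$

*Proof:* The rates $I(\mathsf X_i;\mathsf Y_i)$ are achievable by single-user random coding. Also,

$$
I(\mathsf X_i;\mathsf S_i)\le I(\mathsf X_i;\mathsf Y_i)+H(\mathsf S_i|\mathsf Y_i).
$$

Let $\mathsf U$ be independent and uniform on $(-\frac12,\frac12)$. Since $\mathsf S_i$ is integer valued,

$$
H(\mathsf S_i|\mathsf Y_i)=h(\mathsf S_i+\mathsf U|\mathsf Y_i)\le h(\mathsf U-\mathsf Z_i)\le\tfrac12\log\big(2\pi e\cdot\tfrac{13}{12}\big).\qquad∎
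$$

The next facts on entropies of sums are standard; see, e.g., [28].

**Lemma 2.** Let $\mathsf A,\mathsf B,\mathsf C$ be independent, finitely valued random vectors in $\mathbb R^n$. Put $e_\nu(\mathsf A)=h(\mathsf A+\mathsf Z)-h(\mathsf Z)$, with independent $\mathsf Z\sim\mathcal N(0,\nu\boldsymbol I_n)$. Then:

(a) $e_\nu(\mathsf A+\mathsf B)-e_\nu(\mathsf B)=I(\mathsf A;\mathsf A+\mathsf B+\mathsf Z)\ge0$;

(b) $e_\nu(\mathsf A+\mathsf B+\mathsf C)-e_\nu(\mathsf B+\mathsf C)\le e_\nu(\mathsf A+\mathsf B)-e_\nu(\mathsf B)$;

(c) $e_\nu(\mathsf A)\le\frac n2\log\big(1+\mathbb E\|\mathsf A\|^2/(n\nu)\big)$.

*Proof:* Part (a) follows from independence. Part (b) follows from (a) by data processing. Part (c) is the Gaussian maximum-entropy bound. ∎

**Lemma 3** (Makarychev, Makarychev, Romashchenko and Vereshchagin [18])**.** Any finitely valued random variables $A,B,C,D,E$ satisfy

$$
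I(A;B)\le I(A;B|C)+I(A;B|D)+I(C;D)+I(A;B|E)+I(A;E|B)+I(B;E|A).
$$

*Proof:* We recall the short argument. No term involves $E$ together with $C$ or $D$. We may therefore assume that $E$ is independent of $(C,D)$ given $(A,B)$. The inequality $I(A;B|C,E)\ge0$ then implies

$$
H(E|C)+H(E|A,B)\le H(E|A)+H(E|B)+I(A;B|C).
$$

The same holds with $D$ in place of $C$. Moreover,

$$
I(E;C)+I(E;D)\le I(E;C,D)+I(C;D)\le I(E;A,B)+I(C;D).
$$

Adding these three inequalities gives

$$
2I(E;A)+2I(E;B)-3I(E;A,B)\le I(A;B|C)+I(A;B|D)+I(C;D).
$$

The left side equals $I(A;B)-I(A;B|E)-I(A;E|B)-I(B;E|A)$. ∎

## Appendix B: Proof of Proposition 1

Put $M=qt$, so that $N=qM+1$. For $G\subseteq[1:N]$, write $\mathsf V_G=\sum_{c\in G}\mathsf V_c$. Let $E_s$ be the average of $e_{1/q}(\mathsf V_G)$ over all sets of size $s$. Then $E_0=0$. Since $\|\mathsf V_G\|^2\le K^2nP$, Lemma 2(c) gives $E_s\le nL$.

The increment $E_{s+1}-E_s$ is the average of $e_{1/q}(\mathsf V_c+\mathsf V_G)-e_{1/q}(\mathsf V_G)$ over pairs with $|G|=s$ and $c\notin G$. By Lemma 2(b), it is nonincreasing in $s$. Therefore

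$$
E_{M+1}-E_M\le\frac{nL}{M+1}.
$$

Fix an index $c$ and a partition of the remaining indices into groups $G_1,\dots,G_q$ of size $M$. Take independent noises $\mathsf Z_1,\dots,\mathsf Z_q\sim\mathcal N(0,\boldsymbol I_n/q)$, and set

$$
\mathsf O_i=\mathsf V_c+\mathsf V_{G_i}+\mathsf Z_i .
$$

These observations are conditionally independent given $\mathsf V_c$. Their sum is $q\mathsf V_c+\mathsf D$ plus unit-variance Gaussian noise. Hence

$$
e(q\mathsf V_c+\mathsf D)-e(\mathsf D)=I\Big(\mathsf V_c;\sum_i\mathsf O_i\Big)\le I(\mathsf V_c;\mathsf O_1,\dots,\mathsf O_q)\le\sum_{i=1}^qI(\mathsf V_c;\mathsf O_i).
$$

Average over a uniform choice of $c$ and of the partition. The right side averages to

$$
q(E_{M+1}-E_M)\le\frac{qnL}{M+1}\le\frac{nL}t .
$$

Some index $c$ therefore satisfies the claimed bound. ∎

## Appendix C: Proof of Proposition 2

The bits $\xi_3,\xi_4$ are functions of $(\xi_1,\xi_2,\xi_5)$. Thus $f(12345)=f(125)$, and the first equality follows from (7). It remains to evaluate the terms of (6).

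- For the same reason, $f(3;4|125)=0$.

- Given $(\xi_3,\xi_5)$, the bits $\xi_1,\xi_2$ are dependent only when $(\xi_3,\xi_5)=(0,1)$. This event has probability $3/16$, and on it the pair is uniform on $\{00,01,11\}$. By symmetry,
$$
f(1;2|35)=f(1;2|45)=\tfrac3{16}\big(\log3-\tfrac43\big).
$$

- Given $(\xi_3,\xi_4,\xi_5)$, the two bits are dependent only for the value $(0,0,1)$. This has probability $1/8$, and then they are equal and uniform. Thus $f(1;2|345)=1/8$.

- If $(\xi_3,\xi_4)\ne(0,0)$, all five bits are determined. If $(\xi_3,\xi_4)=(0,0)$, each of $\xi_1,\xi_2$ is uniform for either value of $\xi_5$. Thus $f(1;5|34)=f(2;5|34)=0$.

- The event $(\xi_3,\xi_4)=(0,0)$ has probability $7/8$. Given this event, the uniform bits $\xi_1,\xi_2$ differ with probability $3/7$. With $h_2$ denoting binary entropy,
$$
f(1;2|34)=\tfrac78\big(1-h_2(\tfrac37)\big)=\tfrac18(15+3\log3-7\log7).
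$$

Summing gives $\Delta(f)=\frac18(10+6\log3-7\log7)=-\gamma$. ∎

## Appendix D: Proof of Proposition 3

Clearly $g(\emptyset)=0$. For disjoint $A$ and $C$, the chain rule gives

$$
g(A|C)=I(\mathsf M_A;\mathsf Y\mid\mathsf M_{(A\cup C)^c})\ge0 .
$$

Let $\mathsf M$ denote all the messages. By independence,

$$
g(S)=\sum_{x\in S}H(\mathsf M_x)+H(\mathsf M_{S^c}|\mathsf Y)-H(\mathsf M|\mathsf Y).
$$

Consequently, for pairwise disjoint $A,B,C$,

$$
g(A;B|C)=I\big(\mathsf M_A;\mathsf M_B\,\big|\,\mathsf M_{(A\cup B\cup C)^c},\mathsf Y\big)\ge0 . \tag{21}
$$

Hence $g$ is a polymatroid.

Take $W,S_1,\dots,S_5$ and $\psi$ as in Definition 1. Put $\mathsf N_j=\mathsf M_{S_j}$, and let $\mathsf T$ consist of $\mathsf Y$ and the messages outside these six sets. Applying (21) to each term of (6), in order, gives

$$
\begin{aligned}
\Delta(\psi)={}&I(\mathsf N_1;\mathsf N_2|\mathsf N_3,\mathsf T)+I(\mathsf N_1;\mathsf N_2|\mathsf N_4,\mathsf T)+I(\mathsf N_3;\mathsf N_4|\mathsf T)-I(\mathsf N_1;\mathsf N_2|\mathsf T)\\
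&+I(\mathsf N_1;\mathsf N_2|\mathsf N_5,\mathsf T)+I(\mathsf N_1;\mathsf N_5|\mathsf N_2,\mathsf T)+I(\mathsf N_2;\mathsf N_5|\mathsf N_1,\mathsf T).
\end{aligned}
$$

Apply Lemma 3 conditionally on each value of $\mathsf T$ and average. This yields $\Delta(\psi)\ge0$. ∎
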